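\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sch}{\mathsf{s}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\title{The PT-DT correspondence, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jenne, Webb and Young: for three arbitrary legs, the box-counting Calabi-Yau vertices of Donaldson-Thomas theory and Pandharipande-Thomas theory differ by a factor of MacMahon's function. We weight each box by its diagonal and build the third leg one cell at a time. In both theories a new cell affects only one diagonal, and its effect is an explicit change of variables. The base case is the skew Cauchy identity.
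\end{abstract}

\section{Introduction}

Donaldson-Thomas (DT) theory and Pandharipande-Thomas (PT) theory are two ways of counting curves on a threefold. For a toric Calabi-Yau threefold, each count is assembled from a generating function called the \emph{topological vertex}, which depends on three partitions, its \emph{legs}. The DT vertex $V(\mu_1,\mu_2,\mu_3)$ enumerates plane partitions with these legs (Section~\ref{sec:DTbox}). The PT vertex $W(\mu_1,\mu_2,\mu_3)$ enumerates labelled configurations of boxes, or equivalently the graded submodules of a certain $\C[x_1,x_2,x_3]$-module (Sections~\ref{sec:AB} and~\ref{sec:modules}).

We give a new proof of the following identity, which is the Calabi-Yau case of \cite[Conjecture 4]{PT}.

\begin{thm}[Jenne, Webb and Young \cite{JWY1,JWY2}]\label{thm:main}
For all partitions $\mu_1,\mu_2,\mu_3$,
\begin{equation}\label{eq:main}
V(\mu_1,\mu_2,\mu_3)=M(q)\,W(\mu_1,\mu_2,\mu_3),
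\qquad\text{where } M(q)=\prod_{i\ge1}(1-q^i)^{-i}.
\end{equation}
\end{thm}

The original proof converts $V$ into a dimer model and $W$ into a tripartite double-dimer model. It then shows, using the condensation identities of Kuo \cite{Kuo} and Jenne \cite{Jen}, that both satisfy one quadratic recurrence, and it takes the two-leg case from \cite{PT}. Lin \cite{Lin} extended this method to orbifold vertices. Geometric forms of the correspondence have been proved by wall-crossing, with Hall algebras in \cite{Tod,ST,Bri} and in equivariant $K$-theory in \cite{KLT}. Closest to our approach is the work of Godar and Young \cite{GY}. They prove the one-leg and two-leg cases bijectively, using the diagonal \emph{toggles} of Pak \cite{Pak}, and leave three legs as a problem.

Our proof uses a separate variable $q_s$ for each diagonal $w_1-w_2=s$ of $\Z^3$. We show that adding a cell on diagonal $t$ to $\mu_3$ changes the ratio of the two vertices by the substitution
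\[
q_t\mapsto q_t^{-1},\qquad q_{t\pm1}\mapsto q_tq_{t\pm1}
\]
and by a factor that does not involve $\mu_1$ or $\mu_2$. We call this the \emph{reflection recurrence}. When $\mu_3$ is empty, the ratio is given by the skew Cauchy identity and is independent of $\mu_1$ and $\mu_2$. It is therefore always independent of $\mu_1$ and $\mu_2$, and cyclic symmetry finishes the proof.

On the DT side the recurrence is a toggle. The new step is on the PT side, where the rules for labelling boxes are not local. The condition of being a submodule is local, however. Once a submodule is fixed away from diagonal $t$, what remains is to choose an invariant subspace for a single nilpotent operator, and these are counted using a Jordan basis. This step uses Euler characteristics, so our proof is not bijective.

Several ideas are borrowed. Slicing along diagonals follows \cite{ORV}, the two-leg calculation is a weighted form of the one in \cite{PT,GY}, and changes of variables of this kind appear in the wall-crossing formulas of Nagao \cite{Nag}. Derksen, Weyman and Zelevinsky \cite{DWZ} compare two varieties of submodules by fixing everything away from one vertex of a quiver, and our PT argument adapts theirs. The only results we quote are the skew Cauchy identity and standard properties of the Euler characteristic. No dimer models, determinants or Hall algebras are needed, and no case of Theorem~\ref{thm:main} is assumed.

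\section{Definitions}\label{sec:defs}

Let $\N=\Z_{\ge0}$, and let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. We identify a partition with its diagram, a finite order ideal of $\N^2$. For $\mu=(\mu_1,\mu_2,\mu_3)$, with indices read modulo $3$, put
\[
\Cyl_i=\{w\in\Z^3 : (w_{i+1},w_{i+2})\in\mu_i\},\qquad
\Cyl_i^-=\{w\in\Cyl_i : w_i<0\}.
\]
Following \cite{PT,JWY1}, we also set
\[
\I^-=\bigcup_i\Cyl_i^-,\quad
\II_{\bar i}=(\Cyl_{i+1}\cap\Cyl_{i+2})\setminus\Cyl_i,\quad
\II=\bigcup_i\II_{\bar i},\quad
\III=\bigcap_i\Cyl_i .
\]
The sets $\II$ and $\III$ are finite subsets of $\N^3$. Let $\delta(\mu)=|\II|+2|\III|$. We record the heights of the first two cylinders as partitions $\lambda$ and $\kappa$, with parts indexed from $0$:
\[
\lambda_j=\#\{k:(j,k)\in\mu_1\},\qquad \kappa_i=\#\{k:(k,i)\in\mu_2\}.
\]

\emph{Diagonal $s$} is the set of cells $w$ with $w_1-w_2=s$. For a finite set $C\subset\Z^3$, let $\bq^C=\prod_{w\in C}q_{w_1-w_2}$. In Sections~\ref{sec:DTbox} and~\ref{sec:AB} we define power series $\bV(\mu)$ and $\bW(\mu)$ in the variables $q_s$, $s\in\Z$. Each has constant term $1$ and finitely many terms of each degree. The usual vertices are
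\begin{equation}\label{eq:spec}
V(\mu)=q^{-\delta(\mu)}\,\bV(\mu)\big|_{q_s=q},\qquad
W(\mu)=q^{-\delta(\mu)}\,\bW(\mu)\big|_{q_s=q}.
\end{equation}
It will be clear from the definitions that $V$ and $W$ are invariant under cyclic permutation of the legs.

Write $F\doteq G$ if $F=mG$ for a Laurent monomial $m$ in the $q_s$. \emph{If $F$ and $G$ are power series with constant term $1$, then $F\doteq G$ implies $F=G$}, because $m$ occurs in $F$ and $m^{-1}$ occurs in $G$. For this reason we never have to compute a normalizing monomial.

For partitions, $\rho\succ\tau$ means $\rho_0\ge\tau_0\ge\rho_1\ge\tau_1\ge\cdots$. The skew Schur function $\sch_{\rho/\tau}(X_0,X_1,\dots)$ is the sum of $\prod_k X_k^{|\tau^{k+1}|-|\tau^k|}$ over chains $\tau=\tau^0\prec\tau^1\prec\cdots$ that are eventually equal to $\rho$. Being symmetric, it is also the sum of $\prod_k X_k^{|\rho^{k}|-|\rho^{k+1}|}$ over chains $\rho=\rho^0\succ\rho^1\succ\cdots$ that are eventually equal to $\tau$. The skew Cauchy identity \cite[I.5, Example 26]{Mac} states that
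\begin{equation}\label{eq:cauchy}
\sum_\rho \sch_{\rho/\lambda}(X)\,\sch_{\rho/\kappa}(Y)
=\prod_{i,j\ge0}\frac1{1-X_iY_j}\;\sum_\tau \sch_{\kappa/\tau}(X)\,\sch_{\lambda/\tau}(Y).
\end{equation}
We use it with
\[
X_k=q_0q_1\cdots q_k,\qquad Y_k=q_{-1}q_{-2}\cdots q_{-k}\qquad(k\ge0).
\]
Although $Y_0=1$, this substitution is legitimate, since every monomial in \eqref{eq:cauchy} has $\deg_X-\deg_Y=|\kappa|-|\lambda|$.

Finally, let $\mathcal R_t=\mathbb Q(q_t)[[q_s:s\ne t]]$. We say that a power series lies in $\mathcal R_t$ if the coefficient of each monomial in the $q_s$, $s\ne t$, is the expansion of a rational function of $q_t$. The \emph{reflection} $\sigma_t$ is the ring involution of $\mathcal R_t$ given termwise by
\[
f(q_t)\prod_{s\ne t}q_s^{d_s}\ \longmapsto\ q_t^{\,d_{t-1}+d_{t+1}}f(q_t^{-1})\prod_{s\ne t}q_s^{d_s}.
\]
Throughout, $(a,b)\notin\mu_3$ is a cell such that $\mu_3^+=\mu_3\cup\{(a,b)\}$ is a partition, and
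\[
t=a-b,\qquad \mu^+=(\mu_1,\mu_2,\mu_3^+).
\]
Sections~\ref{sec:DT} and~\ref{sec:PT} prove the following two propositions.

\begin{prop}[DT]\label{prop:DT}\leavevmode
\begin{enumerate}
\item[(a)] $\bV(\mu_1,\mu_2,\emptyset)\doteq\sum_\rho \sch_{\rho/\lambda}(X)\,\sch_{\rho/\kappa}(Y)$.
\item[(b)] $\bV(\mu)$ and $\bV(\mu^+)$ lie in $\mathcal R_t$, and $(1-q_t)\,\bV(\mu)\doteq\sigma_t\bV(\mu^+)$.
\end{enumerate}
\end{prop}

\begin{prop}[PT]\label{prop:PT}\leavevmode
\begin{enumerate}
\item[(a)] $\bW(\mu_1,\mu_2,\emptyset)\doteq\sum_\tau \sch_{\kappa/\tau}(X)\,\sch_{\lambda/\tau}(Y)$.
\item[(b)] $\bW(\mu)$ and $\bW(\mu^+)$ lie in $\mathcal R_t$, and $(1-q_t)\,\bW(\mu^+)\doteq\sigma_t\bW(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(\mu)=\bV(\mu)/\bW(\mu)$, a power series with constant term $1$. Parts (a) and \eqref{eq:cauchy} give
\begin{equation}\label{eq:base}
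F(\mu_1,\mu_2,\emptyset)=\prod_{i,j\ge0}(1-X_iY_j)^{-1}.
\end{equation}
The series in parts (b) have constant term $1$, so they are units of $\mathcal R_t$. Applying $\sigma_t$ to Proposition~\ref{prop:DT}(b) gives $\bV(\mu^+)\doteq-(1-q_t)\,\sigma_t\bV(\mu)$. Dividing by Proposition~\ref{prop:PT}(b), we obtain the reflection recurrence
\[
F(\mu^+)\doteq-(1-q_t)^2\,\sigma_tF(\mu).
\]
Since $F(\mu^+)$ has constant term $1$, it is determined by $F(\mu)$ and $t$. By \eqref{eq:base} and induction on $|\mu_3|$, the series $F(\mu_1,\mu_2,\mu_3)$ does not depend on $\mu_1$ or $\mu_2$. Now set every $q_s$ equal to $q$, and use \eqref{eq:spec}, cyclic symmetry and \eqref{eq:base}:
\[
\frac VW(\mu_1,\mu_2,\mu_3)=\frac VW(\emptyset,\emptyset,\mu_3)=\frac VW(\mu_3,\emptyset,\emptyset)
=\prod_{i,j\ge0}\frac{1}{1-q^{i+j+1}}=M(q).\qedhere
\]
\end{proof}

\section{DT}\label{sec:DT}

\subsection{DT box configurations}\label{sec:DTbox}

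Let $\pi_0=\N^3\cap(\Cyl_1\cup\Cyl_2\cup\Cyl_3)$. A \emph{plane partition asymptotic to $\mu$} is an order ideal $\pi$ of $\N^3$ such that $\pi\supseteq\pi_0$ and $\pi\setminus\pi_0$ is finite. Summing over all such $\pi$, we define
\[
\bV(\mu)=\sum_\pi\bq^{\pi\setminus\pi_0}.
\]
The complement of an order ideal of $\N^3$ has finitely many minimal elements, so there are finitely many terms of each degree.

\subsection{DT theory and arrays}

Let $h(i,j)$ be the height of $\pi$ above $(i,j)\in\N^2\setminus\mu_3$. For $\pi_0$ this height is $h_0(i,j)=\max(\kappa_i,\lambda_j)$. In this way plane partitions asymptotic to $\mu$ correspond to \emph{arrays}: functions $h:\N^2\setminus\mu_3\to\N$ that decrease weakly in each coordinate and agree with $h_0$ in all but finitely many places. Such a function automatically satisfies $h\ge h_0$, as one sees by letting $i$ or $j$ tend to infinity.

Each diagonal $i-j=s$ of an array has a finite sum $|h|_s$. The exponent of $q_s$ in the weight of $h$ is $|h|_s-|h_0|_s$.

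\begin{proof}[Proof of Proposition~\ref{prop:DT}(a)]
Let $\mu_3=\emptyset$, and let $\rho^s$ be the partition read along diagonal $s$ of $h$. The arrays correspond exactly to the sequences
\[
\cdots\prec\rho^{-1}\prec\rho^0\succ\rho^1\succ\cdots
\]
with $\rho^s=\lambda$ for $s\gg0$ and $\rho^s=\kappa$ for $s\ll0$. Up to a Laurent monomial independent of $h$, the weight is
\[
\prod_{s\ge0}q_s^{|\rho^s|-|\lambda|}\prod_{s<0}q_s^{|\rho^s|-|\kappa|}
=\prod_{k\ge0}X_k^{|\rho^k|-|\rho^{k+1}|}\,Y_k^{|\rho^{-k}|-|\rho^{-k-1}|}.
\]
The sequences with $\rho^0=\rho$ therefore contribute $\sch_{\rho/\lambda}(X)\,\sch_{\rho/\kappa}(Y)$.
\end{proof}

\subsection{The reflection recurrence in DT theory}

\begin{proof}[Proof of Proposition~\ref{prop:DT}(b)]
Let $h$ be an array for $\mu$. Its entries on diagonal $t$ are $p_k=h(a+k,b+k)$ for $k\ge0$. Let $l_k$ be the larger, and $u_k$ the smaller, of $h(a+k+1,b+k)$ and $h(a+k,b+k+1)$. These numbers vanish for large $k$. The inequalities that involve diagonal $t$ are
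\[
l_0\le p_0,\qquad l_k\le p_k\le u_{k-1}\quad(k\ge1).
\]
An array for $\mu^+$ is subject to the same conditions, except that it has no entry $p_0$.

Put $n=p_0-l_0$. Form $h^+$ from $h$ by deleting $p_0$ and replacing $p_k$ by $l_k+u_{k-1}-p_k$ for each $k\ge1$. Then $h\mapsto(h^+,n)$ is a bijection from arrays for $\mu$ to pairs consisting of an array for $\mu^+$ and an element of $\N$. It changes no entry off diagonal $t$, and
\[
|h|_t+|h^+|_t=n+\sum_{k\ge0}(l_k+u_k)=n+|h|_{t-1}+|h|_{t+1}.
\]
So if $h$ and $h^+$ have weights $\prod q_s^{d_s}$ and $\prod q_s^{d^+_s}$, then $d_s=d_s^+$ for $s\ne t$, and
\[
d_t=c+n+d^+_{t-1}+d^+_{t+1}-d^+_t
\]
for an integer $c$ independent of $h$. Taking $n=0$ shows that $d_t^+\le c+d^+_{t-1}+d^+_{t+1}$. Hence $\bV(\mu^+)$ lies in $\mathcal R_t$, with coefficients that are polynomials in $q_t$. Summing over $(h^+,n)$ gives $\bV(\mu)=q_t^c(1-q_t)^{-1}\sigma_t\bV(\mu^+)$.
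\end{proof}

\section{PT}\label{sec:PT}

\subsection{Labelled $AB$ configurations}\label{sec:AB}

Let $S=\I^-\cup\II\cup\III$. A \emph{step} is a pair $w\to w+e_j$ of cells of $S$, and connectedness will refer to steps taken in either direction. A step that starts in $\Cyl_i^-$ ends in $\Cyl_i$. A step that starts in $\III$ ends in $\II\cup\III$, and one that starts in $\II_{\bar i}$ ends in $\II_{\bar i}$.

\begin{defn}[\cite{JWY1}]
An \emph{$AB$ configuration} is a pair of finite sets $A\subseteq\I^-\cup\III$ and $B\subseteq\II\cup\III$ such that $A$ is closed under steps within $\I^-\cup\III$, and $B$ is closed under steps within $\II\cup\III$. It is \emph{labelled} if no connected component of
\begin{equation}\label{eq:labelset}
(\I^-\cap A)\cup(\II\setminus B)\cup(\III\cap(A\mathbin{\triangle}B))
\end{equation}
meets both $\Cyl_i^-\cup\II_{\bar i}$ and $\Cyl_j^-\cup\II_{\bar j}$ with $i\ne j$.
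\end{defn}

Summing over labelled $AB$ configurations, we define\footnote{The extended abstract \cite{JWY1}, in its arXiv form, omits the factor $q^{-\delta(\mu)}$ from the definition of $W$ and the superscript from $\Cyl_j^-$ in the labelling rule. The factor is needed for the lowest terms in \eqref{eq:main} to agree, and the superscript is needed for the examples given there.}
\[
\bW(\mu)=\sum_{(A,B)}\bq^A\,\bq^B.
\]

\subsection{PT theory and graded submodules}\label{sec:modules}

Give $R=\C[x_1,x_2,x_3]$ its $\Z^3$-grading. Let $M_i$ be the quotient of $R[x_i^{-1}]$ by the span of the monomials whose exponents lie outside $\Cyl_i$, and let
\[
Q=(M_1\oplus M_2\oplus M_3)/R\one,\qquad \one=(1,1,1).
\]
To describe its graded pieces, let $\Lambda=\C^3/\C(1,1,1)$, and let $\ell_1,\ell_2,\ell_3\subset\Lambda$ be the images of the coordinate axes. Then
\[
Q_w=\ell_i\ \ (w\in\Cyl_i^-),\qquad Q_w=\Lambda\ \ (w\in\III),\qquad Q_w=\Lambda/\ell_i\ \ (w\in\II_{\bar i}),
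\]
and $Q_w=0$ for $w\notin S$. Along a step $w\to w+e_j$, multiplication by $x_j$ is induced by the identity of $\Lambda$.

From now on, all subspaces and submodules are graded. We write $N[s]$ for the part of a subspace $N$ on diagonal $s$. For a finitely supported sequence $\bd=(d_s)$, let $\Gr_{\bd}(Q)$ be the set of submodules $N\subseteq Q$ with $\dim N[s]=d_s$ for all $s$. A submodule of dimension $n$ is supported on the finitely many cells of $S$ whose coordinates are all at least $-n$. So $\Gr_{\bd}(Q)$ is a projective variety, closed in a finite union of products of Grassmannians, and it is nonempty for only finitely many $\bd$ with a given sum.

The Euler characteristic $\chi$ of complex varieties is additive over decompositions into locally closed subsets. We use two further standard properties.
\begin{enumerate}
\item[(E1)] For a morphism $\mathcal X\to\mathcal Y$ with fibres $\mathcal X_y$, the function $y\mapsto\chi(\mathcal X_y)$ is constructible, and $\chi(\mathcal X)=\int_{\mathcal Y}\chi(\mathcal X_y)\,d\chi$ \cite{McP}.
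\item[(E2)] If an algebraic torus acts on $\mathcal X$, then the fixed locus has the same Euler characteristic as $\mathcal X$ \cite{BB}.
\end{enumerate}

\begin{lemma}\label{lem:AB}
$\displaystyle\bW(\mu)=\sum_{\bd}\chi(\Gr_{\bd}(Q))\prod_s q_s^{d_s}$.
\end{lemma}

The right side, specialized as in \eqref{eq:spec}, is the original box-counting vertex of \cite{PT}. Thus we prove Theorem~\ref{thm:main} for both definitions of $W$. Their equivalence is due to Jenne, Webb and Young. Here is a direct argument, in the manner of Caldero and Chapoton \cite{CC}.

\begin{proof}
Encode a subspace $N\subseteq Q$ by subspaces $\widetilde N_w\subseteq\Lambda$ for $w\in S$. Here $\widetilde N_w=N_w$ for $w\notin\II$, and $\widetilde N_w$ is the preimage of $N_w$ for $w\in\II$. The constraints are $\widetilde N_w\subseteq\ell_i$ on $\Cyl_i^-$ and $\widetilde N_w\supseteq\ell_i$ on $\II_{\bar i}$. The subspace $N$ is a submodule exactly when $\widetilde N_w\subseteq\widetilde N_{w'}$ for every step $w\to w'$.

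Fix a line $\ell\subset\Lambda$ different from $\ell_1,\ell_2,\ell_3$. To a finite-dimensional submodule $N$, attach the sets
\[
A^*=\{w:\widetilde N_w\not\subseteq\ell\},\qquad B=\{w:\widetilde N_w\supseteq\ell\},\qquad A=A^*\setminus\II.
\]
Both $A^*$ and $B$ are closed under steps, $A^*$ contains $\II$, and $B$ avoids $\I^-$. So $(A,B)$ is an $AB$ configuration. Moreover $\dim N_w$ is the number of the sets $A,B$ that contain $w$, so $N$ has weight $\bq^A\bq^B$.

Conversely, fix an $AB$ configuration and put $A^*=A\cup\II$. Then $A^*$ and $B$ are closed under steps. A submodule giving rise to $(A,B)$ must have $\widetilde N_w=0$ outside $A^*\cup B$, $\widetilde N_w=\ell$ on $B\setminus A^*$, and $\widetilde N_w=\Lambda$ on $A^*\cap B$. On $G=A^*\setminus B$, the space $\widetilde N_w$ is a line other than $\ell$, which must be $\ell_i$ if $w\in\Cyl_i^-\cup\II_{\bar i}$. The inclusions along steps hold automatically except within $G$, where they say that the line is constant on each component. So these submodules form an affine space $(\mathbb P^1\setminus\{\ell\})^k$, unless some component of $G$ is forced to carry two different lines $\ell_i$, in which case there are none.

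Finally, the set \eqref{eq:labelset} is the disjoint union of $G$ and $B\setminus A^*\subseteq\III$, and no step joins these two parts. Hence the submodules giving rise to $(A,B)$ have Euler characteristic $1$ if $(A,B)$ is labelled, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PT}(a)]
Let $\mu_3=\emptyset$. Each $Q_w$ with $w\in S$ is a line and each step is an isomorphism. So the finite-dimensional submodules are the finite subsets of $S$ that are closed under steps.

The set $S$ consists of a column of height $g_0(i,j)=\min(\kappa_i,\lambda_j)$ above each point of $\Omega=\{(i,j)\in\Z^2:\max(i,j)\ge0\}$, where parts with negative index are read as $\infty$. Let $g(i,j)$ count the cells of this column that are not in the submodule. Submodules then correspond to functions $g:\Omega\to\N$ that decrease weakly in each coordinate and agree with $g_0$ in all but finitely many places. Such a function automatically satisfies $g\le g_0$, as one sees by letting $i$ or $j$ tend to $-\infty$.

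Diagonal $s$ of $\Omega$ starts at $(0,-s)$ if $s\ge0$, and at $(s,0)$ if $s\le0$. Reading $g$ along the diagonals gives exactly the sequences of partitions
\[
\cdots\succ\tau^{-1}\succ\tau^0\prec\tau^1\prec\cdots
\]
with $\tau^s=\kappa$ for $s\gg0$ and $\tau^s=\lambda$ for $s\ll0$. Up to a Laurent monomial independent of $g$, the weight is
\[
\prod_{s\ge0}q_s^{|\kappa|-|\tau^s|}\prod_{s<0}q_s^{|\lambda|-|\tau^s|}
=\prod_{k\ge0}X_k^{|\tau^{k+1}|-|\tau^{k}|}\,Y_k^{|\tau^{-k-1}|-|\tau^{-k}|}.
\]
The sequences with $\tau^0=\tau$ therefore contribute $\sch_{\kappa/\tau}(X)\,\sch_{\lambda/\tau}(Y)$.
\end{proof}

\subsection{The reflection recurrence in PT theory}

We start with modules over one variable. A \emph{block of size $n$} is a $\Z^3$-graded $\C[x_3]$-module isomorphic, up to a shift of degrees, to $\C[x_3]/(x_3^n)$. An \emph{infinite block} is one isomorphic, up to a shift, to $\C[x_3^{\pm1}]/\C[x_3]$. For a finite direct sum $H$ of blocks, put
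\[
Z_H(z)=\sum_{n\ge0}\chi\bigl(\{\text{submodules of $H$ of dimension $n$}\}\bigr)\,z^n.
\]

\begin{lemma}\label{lem:blocks}
Let $H$ be a finite-dimensional graded $\C[x_3]$-module. Then $Z_H(z)=z^{\dim H}Z_H(z^{-1})$. If $H^+\to H$ is a graded surjection whose kernel is an infinite block, then $Z_{H^+}(z)=Z_H(z)/(1-z)$.
\end{lemma}

\begin{proof}
A homogeneous Jordan basis for $x_3$ writes $H$ as a sum of blocks, say of sizes $n_1,\dots,n_r$. Let $(\C^*)^r$ scale the blocks. The fixed submodules are the direct sums of submodules of the blocks, and a block has one submodule of each dimension up to its size. By (E2),
\[
Z_H(z)=\prod_{i=1}^r(1+z+\dots+z^{n_i}),
\]
which is palindromic of degree $\dim H$.

Multiplication by $x_3$ is surjective on an infinite block. So a homogeneous lift to $H^+$ of the generator of the $i$th block can be corrected, by an element of the kernel, to one killed by $x_3^{n_i}$. Thus $H^+$ is the direct sum of $H$ and an infinite block, and the same torus argument gives the extra factor $1+z+z^2+\cdots$.
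\end{proof}

Let $M_3^+$ and $Q^+$ be the modules attached to $\mu^+$. The projection $M_3^+\to M_3$ induces a surjection $\varphi:Q^+\to Q$. Its kernel $P$ is the image in $Q^+$ of the column $x_1^ax_2^b\,\C[x_3^{\pm1}]\subseteq M_3^+$. This image is nonzero in degree $(a,b,k)$ for $k<0$ and is zero for $k\gg0$, so $P$ is an infinite block. Since $P$ lies on diagonal $t$, we may identify $Q^+[s]$ with $Q[s]$ for $s\ne t$. Consider the $\C[x_3]$-linear maps
\[
Q[t]\xrightarrow{\ \alpha\ }Q[t+1]\oplus Q[t-1]\xrightarrow{\ \beta\ }Q^+[t],
\qquad \alpha(m)=(x_1m,x_2m),\quad \beta(u,v)=x_2u-x_1v,
\]
where $\alpha$ is computed in $Q$ and $\beta$ in $Q^+$.

\begin{lemma}\label{lem:exact}
The kernel of $\alpha$ is finite-dimensional, and $\im\alpha=\ker\beta$.
\end{lemma}

\begin{proof}
Only finitely many cells on diagonal $t$ lie in $\Cyl_1\cup\Cyl_2$. Any other cell $w$ of $S$ on this diagonal lies in $\Cyl_3^-$, above $(a-k,b-k)$ for some $k\ge1$. Then $(a-k+1,b-k)\in\mu_3$, so $x_1$ is injective on $Q_w$. This proves the first claim.

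Lifting $m\in Q[t]$ to $Q^+$ shows that $\beta\alpha=0$. Conversely, suppose that $\beta(u,v)=0$. We may assume that $u$ and $v$ are homogeneous of degrees $w+e_1$ and $w+e_2$, where $w=(a+k,b+k,w_3)$. Choose homogeneous lifts $\tilde u=(u_1,u_2,u_3)$ and $\tilde v=(v_1,v_2,v_3)$ in $M_1\oplus M_2\oplus M_3^+$. Then
\[
x_2\tilde u-x_1\tilde v=r\one
\]
for some homogeneous $r\in R$. The third component shows that $r$ vanishes in $M_3^+/(x_1,x_2)M_3^+$, which is $\C[x_3^{\pm1}]$ because $\mu_3^+\ne\emptyset$. Hence $r=x_2f-x_1g$ with $f,g\in R$ homogeneous. After subtracting $f\one$ from $\tilde u$ and $g\one$ from $\tilde v$, we have $x_2u_i=x_1v_i$ for $i=1,2,3$.

It remains to find elements $m_i$ of degree $w$ with $x_1m_i=u_i$ and $x_2m_i=v_i$. Since $x_1$ is invertible on $M_1$ and $x_2$ is invertible on $M_2$, we take $m_1=x_1^{-1}u_1$ and $m_2=x_2^{-1}v_2$. If $k\ge0$, then neither $(a+k+1,b+k)$ nor $(a+k,b+k+1)$ is in $\mu_3^+$, so $u_3=v_3=0$ and we take $m_3=0$. If $k<0$, then $M_3^+$ agrees with $\C[x_1,x_2,x_3^{\pm1}]$ in all degrees $\le w+e_1+e_2$. In that ring $x_2u_3=x_1v_3$ forces $x_1$ to divide $u_3$, and we take $m_3=u_3/x_1$. In either case $\alpha$ sends the class of $(m_1,m_2,m_3)$ to $(u,v)$.
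\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PT}(b)]
Let $c=\dim\ker\alpha$. Fix a finitely supported sequence $(d_s)_{s\ne t}$, and put $D=c+d_{t-1}+d_{t+1}$. Let $y=(N[s])_{s\ne t}$ be a family of subspaces of dimensions $d_s$ obtained from a finite-dimensional submodule of $Q$ or of $Q^+$ by forgetting diagonal $t$. Define the $\C[x_3]$-modules
\[
K=N[t+1]\oplus N[t-1],\qquad U=\alpha^{-1}(K),\qquad L^+=\beta(K),\qquad L=\varphi(L^+).
\]
By Lemma~\ref{lem:exact},
\begin{equation}\label{eq:dim}
\dim U+\dim L^+=\bigl(c+\dim(K\cap\im\alpha)\bigr)+\bigl(\dim K-\dim(K\cap\ker\beta)\bigr)=D.
\end{equation}

To complete $y$ to a submodule, we must choose a $\C[x_3]$-module $N[t]$ that contains $x_2N[t+1]+x_1N[t-1]$ and satisfies $x_1N[t]\subseteq N[t+1]$ and $x_2N[t]\subseteq N[t-1]$. These conditions read
\[
L\subseteq N[t]\subseteq U\quad\text{in }Q,
\qquad\qquad
L^+\subseteq N[t]\subseteq\varphi^{-1}(U)\quad\text{in }Q^+.
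\]
Either can be met exactly when $L\subseteq U$. Thus $Q$ and $Q^+$ give the same set $\mathcal Y$ of families $y$. Since $\dim U\le D$, the set $\mathcal Y$ is the image of finitely many of the $\Gr_{\bd}(Q)$, so it is a projective variety.

For $y\in\mathcal Y$, the completions in $Q$ and in $Q^+$ correspond to the finite-dimensional submodules of
\[
H=U/L\qquad\text{and}\qquad H^+=\varphi^{-1}(U)/L^+,
\]
respectively. The map $H^+\to H$ is surjective with kernel $P/(P\cap L^+)$, which is an infinite block because $L^+$ is finite-dimensional. Counted by Euler characteristic, with $z$ marking $\dim N[t]$, the completions have generating functions
\[
f_y(z)=z^{\dim L}Z_H(z)\qquad\text{and}\qquad f_y^+(z)=z^{\dim L^+}Z_{H^+}(z).
\]
Lemma~\ref{lem:blocks} and \eqref{eq:dim} now give
\[
(1-z)f_y^+(z)=z^{\dim L^+}Z_H(z)=z^{\dim L^++\dim U}f_y(z^{-1})=z^{D}f_y(z^{-1}).
\]

Each $f_y$ is a polynomial of degree at most $D$, and $D$ does not depend on $y$. So we may integrate this identity over $\mathcal Y$, one power of $z$ at a time. By (E1) and Lemma~\ref{lem:AB}, the integrals of $f_y(q_t)$ and $f_y^+(q_t)$ are the coefficients of $\prod_{s\ne t}q_s^{d_s}$ in $\bW(\mu)$ and $\bW(\mu^+)$. Hence both series lie in $\mathcal R_t$, and
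\begin{equation}\label{eq:PTrec}
(1-q_t)\,\bW(\mu^+)=q_t^{\,c}\,\sigma_t\bW(\mu).\qedhere
\end{equation}
\end{proof}

\begin{example}
Let $\mu=((1),(1),\emptyset)$ and $\mu^+=((1),(1),(1))$, so that $t=0$ and $c=1$. Put $\xi=q_{-1}+q_{-1}q_{-2}+\cdots$ and $\eta=q_1+q_1q_2+\cdots$. Then $\bW(\mu)=1+q_0(1+\xi)(1+\eta)$. Sorting the submodules of $Q^+$ by their dimension at the origin gives
\[
\bW(\mu^+)=1+q_0\Bigl(2+\xi+\eta+\frac{q_0}{1-q_0}\Bigr)+\frac{q_0^2(1+\xi)(1+\eta)}{1-q_0},
\]
where the $2$ is $\chi(\mathbb P^1)$. Since $\sigma_0\xi=q_0\xi$ and $\sigma_0\eta=q_0\eta$, both sides of \eqref{eq:PTrec} equal $1+q_0(1+\xi+\eta)+q_0^2\xi\eta$.
\end{example}

\end{document}
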